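\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Quasi-K\"ahler Chern-flat manifolds via flows]{Quasi-K\"ahler Chern-flat manifolds\\ via flows of parallel vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Di Scala and Vezzoni which describes compact quasi-K\"ahler manifolds with trivial Chern holonomy as $2$-step nilmanifolds. Neither the maximum principle on almost complex manifolds nor the integration theorem of Palais is needed: we use Liouville's theorem in one variable and write down the group action explicitly. Their theorem on taming symplectic forms then follows from a single integration.
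\end{abstract}
\maketitle

\section{Introduction}
An \emph{almost Hermitian manifold} is a Riemannian manifold $(M,g)$ together with an orthogonal almost complex structure $J$. It is \emph{quasi-K\"ahler} when the form $\omega=g(J\cdot,\cdot)$ satisfies $\ov\partial\omega=0$. Among the connections preserving $g$ and $J$, exactly one has torsion with zero $(1,1)$-part (see \cite{gau}). This is the \emph{Chern connection}, and $g$ is called \emph{Chern-flat} if its holonomy group is trivial. Following \cite{DV}, we say that $(M,J)$ is \emph{quasi-K\"ahler Chern-flat} if some compatible metric has both properties.

Besides complex tori, the basic compact example is the Iwasawa manifold with the non-integrable structure $J_3$ of \cite{AGS}. Di Scala and Vezzoni showed that every compact example is of the same kind. Their result is a counterpart of Wang's theorem on complex parallelizable manifolds \cite{wang}.

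\begin{theorem}[Di Scala--Vezzoni \cite{DV}]\label{main}
For a compact almost complex manifold $(M,J)$ the following are equivalent:
\begin{enumerate}
\item[1.] $(M,J)$ is quasi-K\"ahler Chern-flat;
\item[2.] $(M,J)$ is isomorphic to a $2$-step nilmanifold $\Gamma\backslash G$ with a left-invariant almost complex structure for which the Lie algebra $\g$ of $G$ satisfies
\begin{equation}\label{stru}
[\g^{1,0},\g^{0,1}]=0\,,\qquad [\g^{1,0},\g^{1,0}]\subseteq\g^{0,1}\,.
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{DV} takes a parallel frame and deduces from the Jacobi identity that its structure functions are holomorphic. The global part of that proof is then delegated to two general theorems. The first says that holomorphic functions on a compact almost complex manifold are constant; in the absence of holomorphic charts, this is usually derived from Hopf's strong maximum principle. The second is the theorem of Palais \cite{palais}, which integrates a finite-dimensional Lie algebra of vector fields on a compact manifold to a Lie group action. We know of no other proof of Theorem \ref{main}. It is quoted and applied in \cite{DLV}, and an analogue of its last step for complex manifolds is obtained in \cite{ABD} from the Cartan--Ambrose--Hicks theorem.

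The purpose of this note is to remove both general theorems. We keep the frame and the Jacobi identity from \cite{DV}, and finish with two observations on the flows $\f^X_t$ of parallel vector fields.
\begin{itemize}
\item The fields $X$ and $JX$ commute, so their flows sweep out entire curves. On these curves the structure functions are bounded entire functions of one variable.
\item Brackets of parallel fields are central, and one differentiation gives
$$
\f^Y_1\circ\f^X_1=\f_1^{X+Y+\frac12[X,Y]}\,.
$$
This formula supplies the group $G$ and its action on $M$ at the same time.
\end{itemize}
Beyond calculus on manifolds, the only result we use is Liouville's theorem. In particular no elliptic theory and no existence theorem for Lie groups or their actions is required. The same argument applies to complete metrics with bounded Nijenhuis tensor (Remark \ref{complete}).

Both observations have precedents. For integrable $J$, Li, Wu and Yang \cite[Section 2]{LWY} use Cauchy estimates along the flows of a parallel frame to study holomorphic functions. The point here is that these entire curves exist without integrability. The displayed formula is the classical $2$-step case of the Baker--Campbell--Hausdorff formula, which we verify directly for flows.

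Section \ref{prel} contains two short computations, and Theorem \ref{main} is proved in Section \ref{proofmain}. In Section \ref{prooftame} we also give a short proof of the second theorem of \cite{DV}.

\begin{theorem}[Di Scala--Vezzoni \cite{DV}]\label{tame}
If a compact quasi-K\"ahler Chern-flat manifold $(M,J)$ carries a symplectic form taming $J$, then it is a complex torus.
\end{theorem}

\medskip
\noindent{\sc Notations.} Manifolds are smooth, connected and without boundary. The superscripts $1,0$ and $0,1$ denote the $\ii$- and $(-\ii)$-eigenspaces of $J$ in a complexification. A Lie algebra is \emph{$2$-step nilpotent} if all brackets are central; the abelian case is allowed. A \emph{$2$-step nilmanifold} is the quotient of a connected Lie group $G$ with such a Lie algebra by a discrete subgroup $\Gamma$. We let $\Gamma$ act on the left, so that left-invariant tensors descend to $\Gamma\backslash G$.

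\section{Preliminaries on frames and flows}\label{prel}
\subsection{Parallel frames}
We first express the hypothesis in terms of brackets. This reformulation is the starting point of \cite{DV}; we prove its two directions together.

\begin{prop}\label{frames}
An almost complex manifold $(M,J)$ is quasi-K\"ahler Chern-flat if and only if it has a global $(1,0)$-frame $\{Z_1,\dots,Z_n\}$ such that, for all $i,j$,
\begin{equation}\label{br}
[Z_i,\ov Z_j]=0\,,\qquad [Z_i,Z_j]\ \text{is of type }(0,1)\,.
\end{equation}
\end{prop}
\begin{proof}
A global $(1,0)$-frame determines a metric $g$ for which it is unitary and a connection $D$ for which it is parallel. The connection $D$ preserves $g$ and $J$ and has trivial holonomy, and its torsion on $(Z_i,\ov Z_j)$ is $-[Z_i,\ov Z_j]$. So $D$ is the Chern connection of $g$ exactly when the first condition in \eqref{br} holds. Every Chern-flat metric arises in this way, by parallel transport of a unitary basis.

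Assume the first condition. Since $\omega$ has constant coefficients in the frame,
$$
\dd\omega(Z_i,Z_j,\ov Z_k)=-\omega([Z_i,Z_j],\ov Z_k)\,.
$$
The left-hand sides are the components of $\partial\omega$, the conjugate of $\ov\partial\omega$. As $\omega$ is non-degenerate and of type $(1,1)$, the right-hand sides all vanish exactly when the second condition holds.
\end{proof}

\subsection{Flows with central bracket}
For a complete real vector field $Y$ with flow $\f^Y_t$, the description of the bracket as a Lie derivative reads
\begin{equation}\label{lie}
\tfrac{\dd}{\dd t}\,(\f^Y_t)_*X=(\f^Y_t)_*[X,Y]\,.
\end{equation}
In particular the flow of $Y$ preserves every field commuting with $Y$.

\begin{lemma}\label{flows}
Let $X$, $Y$ and $C=[X,Y]$ be complete vector fields, and suppose that $C$ commutes with $X$ and $Y$. Then
$$
(\f^Y_t)_*X=X+tC\,,\qquad \f^Y_1\circ\f^X_1=\f_1^{X+Y+\frac12C}\,.
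$$
\end{lemma}
\begin{proof}
The right-hand side of \eqref{lie} equals $C$, which gives the first formula. Given a point $p$, put
$$
\gamma(t)=\f^C_{(t-t^2)/2}\circ\f^Y_t\circ\f^X_t(p)\,.
$$
Since the flow of $C$ preserves $X$, $Y$ and $C$, the chain rule gives, at $\gamma(t)$,
$$
\gamma'(t)=(\tfrac12-t)\,C+Y+(X+tC)=X+Y+\tfrac12C\,.
$$
Thus $\gamma$ is the integral curve of $X+Y+\frac12C$ starting at $p$. Now take $t=1$.
\end{proof}

\section{The Lie algebra of parallel fields\\ and proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem $\ref{main}$]
If 2 holds, a basis of $\g^{1,0}$ descends to a frame on $\Gamma\backslash G$ satisfying \eqref{br}, and Proposition \ref{frames} gives 1.

Conversely, assume 1 and choose a frame satisfying \eqref{br}. Let $\g$ be the real vector space spanned by the real and imaginary parts of the $Z_i$. It is $J$-invariant, $\g^{1,0}$ is the complex span of the $Z_i$, and evaluation $\g\to T_pM$ is an isomorphism for every $p$. The fields in $\g$ are complete because $M$ is compact.

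\smallskip
\emph{Step 1: $\g$ is a $2$-step nilpotent Lie algebra satisfying \eqref{stru}.}
Fix $i,j$ and write $W=[Z_i,Z_j]=\sum_rf_r\ov Z_r$. Let $X\in\g$ and $Z=X-\ii JX\in\g^{1,0}$. The field $\ov Z$ commutes with $Z_i$ and $Z_j$, hence with $W$:
\begin{equation}\label{jac}
0=[\ov Z,W]=\sum_r(\ov Zf_r)\,\ov Z_r+\sum_rf_r\,[\ov Z,\ov Z_r]\,.
\end{equation}
The first sum has type $(0,1)$ and the second has type $(1,0)$, so $\ov Zf_r=0$.

Since $2\ii[X,JX]=[Z,\ov Z]=0$, for any $p\in M$ the map
$$
u\colon\C\to M\,,\qquad u(s+\ii t)=\f^X_s\circ\f^{JX}_t(p)\,,
$$
has $\partial_su=X$ and $\partial_tu=JX$. Therefore $(\partial_s+\ii\partial_t)(f_r\circ u)=(\ov Zf_r)\circ u=0$. So $f_r\circ u$ is an entire function, bounded because $M$ is compact. By Liouville's theorem it is constant, whence $(Xf_r)(p)=0$. As $X$ and $p$ are arbitrary, each $f_r$ is constant, that is, $W\in\g^{0,1}$.

Thus $\g$ is a Lie algebra satisfying \eqref{stru}. Moreover $W$ is central: it commutes with $\g^{0,1}$ by \eqref{jac}, and with $\g^{1,0}$ because it lies in $\g^{0,1}$. The fields $[Z_i,Z_j]$ and their conjugates span $[\g,\g]\otimes\C$, so $\g$ is $2$-step nilpotent.

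\smallskip
\emph{Step 2: $(M,J)$ is isomorphic to $\Gamma\backslash G$.}
Let $G$ be the vector space $\g$ with the product
$$
X*Y=X+Y+\tfrac12[X,Y]\,.
$$
It is associative because brackets are central, the unit is $0$, and the inverse of $X$ is $-X$. The left-invariant field with value $Y$ at $0$ is
$$
Y^L(A)=\tfrac{\dd}{\dd t}\big|_{t=0}\,A*(tY)=Y+\tfrac12[A,Y]\,,
$$
and so $[X^L,Y^L]=[X,Y]^L$. Hence $G$ is a Lie group with Lie algebra $\g$. We give it the left-invariant almost complex structure $JY^L=(JY)^L$.

By Lemma \ref{flows}, $p\cdot X=\f^X_1(p)$ is a right action of $G$ on $M$. It is smooth, since flows depend smoothly on parameters. For any $p$, the orbit map $\Phi(A)=p\cdot A$ satisfies
$$
\Phi(A*(tY))=\f^Y_t(\Phi(A))\,,
$$
so its differential sends $Y^L$ to $Y$ for every $Y\in\g$. Consequently $\Phi$ is a local diffeomorphism preserving $J$. All orbits are therefore open, and since $M$ is connected, $\Phi$ is onto. The stabilizer $\Gamma=\Phi^{-1}(p)$ is discrete and the fibres of $\Phi$ are the cosets $\Gamma*A$. Hence $\Phi$ induces an isomorphism of almost complex manifolds $\Gamma\backslash G\to M$.
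\end{proof}

\begin{rem}\label{complete}
Compactness served only to make the fields in $\g$ complete and the functions $f_r$ bounded. Parallel fields have constant length, and by \eqref{br} the Nijenhuis tensor
$$
N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]
$$
satisfies $N(Z_i,Z_j)=-4[Z_i,Z_j]$. So the same proof shows that \emph{if $(M,J)$ has a complete quasi-K\"ahler Chern-flat metric for which $N$ is bounded, then statement $2$ of Theorem \ref{main} holds}, with $\Gamma$ discrete but not necessarily cocompact. For an analogous result on complete Hermitian manifolds, proved by a gradient estimate, see \cite[Theorem 1.2]{MWY}.
\end{rem}

\section{Proof of Theorem \ref{tame}}\label{prooftame}
The proof in \cite{DV} analyses a differential equation for the $(2,0)$-part of the taming form. We use instead two known ideas, averaging as in Belgun \cite{belgun} and the obstruction to taming which Enrietti, Fino and Vezzoni \cite{EFV} derive from the centre of a Lie algebra. Here they reduce to one formula.

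\begin{proof}[Proof of Theorem $\ref{tame}$]
We keep the notation of Section \ref{proofmain}. Let $\mu$ be the volume form on $M$ determined by a basis of $\g$. By Lemma \ref{flows}, the flow of $Y\in\g$ acts on $\g$ by the unipotent maps $X\mapsto X+t[X,Y]$. So it preserves $\mu$, and $\int_M(Yh)\,\mu=0$ for every smooth function $h$.

Let $\Omega$ be a closed $2$-form with $\Omega(v,Jv)>0$ for all $v\neq0$. Take $X,Y\in\g$ and put $C=[X,Y]$. The space $[\g,\g]$ is $J$-invariant, because its complexification is spanned by vectors of pure type. Hence $JC$ is central, and the equation $\dd\Omega(X,Y,JC)=0$ becomes
$$
\Omega(C,JC)=X\big(\Omega(Y,JC)\big)-Y\big(\Omega(X,JC)\big)+JC\big(\Omega(X,Y)\big)\,.
$$
The right-hand side has integral zero, which forces $C=0$. Thus $G$ is the additive group of the complex vector space $(\g,J)$, and its compact quotient $M$ is a complex torus.
\end{proof}

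\begin{thebibliography}{99}
\bibitem{AGS} E. Abbena, S. Garbiero and S. Salamon, \emph{Almost Hermitian geometry on six dimensional nilmanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 147--170.

\bibitem{ABD} A. Andrada, M. L. Barberis and I. G. Dotti, \emph{Complex connections with trivial holonomy}, arXiv:1102.1698.

\bibitem{belgun} F. A. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem{DLV} A. J. Di Scala, J. Lauret and L. Vezzoni, \emph{Quasi-K\"ahler Chern-flat manifolds and complex $2$-step nilpotent Lie algebras}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 41--60.

\bibitem{DV} A. J. Di Scala and L. Vezzoni, \emph{Quasi-K\"ahler manifolds with trivial Chern holonomy}, Math. Z. \textbf{271} (2012), 95--108; arXiv:0807.1664. Our comparisons refer to the arXiv version.

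\bibitem{EFV} N. Enrietti, A. Fino and L. Vezzoni, \emph{Tamed symplectic forms and SKT metrics}, arXiv:1002.3099.

\bibitem{gau} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), no. 2, suppl., 257--288.

\bibitem{LWY} D. Li, H. Wu and B. Yang, \emph{Holomorphic functions on complete Hermitian manifolds with flat Chern connection}, arXiv:2609.10159.

\bibitem{MWY} Z. Miao, H. Wu and B. Yang, \emph{Holomorphic functions on a class of complete Hermitian manifolds}, arXiv:2608.01594.

\bibitem{palais} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{wang} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. \textbf{5} (1954), 771--776.
\end{thebibliography}
\end{document}
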